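# Number of outliers in the cross-correlation spectrum of signs of financial returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eigenvalues of a correlation matrix that exceed the upper cutoff of random matrix theory are commonly read as separate modes of market interaction. This picture has been reported to survive when returns are replaced by their signs. We determine how much of it survives for $N$ assets observed on $T$ days and driven by $K$ strong factors, with arbitrary volatilities. A well-separated leading eigenvector is stable, but the number of outliers is not. It grows as $(\log n)^K$, where $n=\min(N,T)$, and its exact prefactor is given by the Monge–Ampère capacity of the set of factor loadings. For a single factor we find the number of outliers up to a bounded error. The same laws hold for longer time horizons and for the rank correlations of Kendall and Spearman.

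---

How many independent forces tie the world's markets together? Since the work of Laloux *et al.* and Plerou *et al.* [1], the usual way to answer has been to count the eigenvalues of a correlation matrix that lie above the noise band of random matrix theory. Maslov [2] applied this criterion to 37 national stock indices and found three such eigenvalues. He also found that their eigenvectors changed little when the time horizon was lengthened, or when each return was replaced by its sign. The last observation is especially attractive, because signs are blind to volatility. They are also unaffected by heavy tails, which can push eigenvalues of the ordinary correlation matrix out of the band even for independent series [3]. It is therefore natural to expect signs or ranks to give a safer count of market modes than the returns themselves.

In this work we prove that the count fails in large markets, and we find the exact law of its failure. Our main object is the $N\times N$ matrix $W=YY^{\top}/T$, where $Y_{it}=\pm1$ is the sign of the return of asset $i$ on day $t$. For independent assets its noise band ends at
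$$\lambda_+=\bigl(1+\sqrt{N/T}\bigr)^2 .$$

For ordinary correlations, counting eigenvalues recovers the number of factors under suitable conditions [4]. For rank correlations the closest result is that of Qiu, Li and Yao [5]. They showed that $K$ factors give at most $K$ outliers of the Spearman matrix when the loadings are of order $N^{-1/2}$. For nonlinear functions of spiked random matrices, finitely many extra spikes appear as the signal grows, as long as its entries remain polynomially small [6]. Market factors lie outside both regimes, since their loadings do not shrink with $N$. Psychometricians have long known that binary data can then show artificial factors [7], and approximation theory gives polylogarithmic upper bounds on the numerical rank of smooth latent-variable matrices [8]. To our knowledge, neither a matching lower bound on the number of outliers nor its exact constant was known. We obtain both, for any relation between $N$ and $T$.

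We model the returns as
$$X_i(t)=v_i(t)\,x_i(t),\qquad x_i(t)=a_i\cdot f(t)+\sqrt{1-|a_i|^2}\;\varepsilon_i(t). \tag{1}$$
The $K$ components of $f(t)$ and the $\varepsilon_i(t)$ are independent standard Gaussian variables, and $K$ is fixed. The volatilities $v_i(t)>0$ are arbitrary. They may be heavy-tailed, clustered in time, and dependent on everything else, since they cancel from the signs.

The loadings $a_i$ are drawn independently of each other, and of $f$ and $\varepsilon$, from a law $\mu$. We assume that its support $Q$ is a finite union of convex bodies (compact, with interior) in the open unit ball of $\mathbb R^K$, for example one body per geographic region. We also assume that $\mu$ dominates a positive multiple of Lebesgue measure on $Q$. Put $E=Q\cup(-Q)$ and $\rho=\max_Q|a|<1$.

The matrix $(x_i(t))$ is a strong signal of rank $K$ plus Gaussian noise of variance at most one. For any $\delta>0$, its sample covariance matrix therefore has exactly $K$ eigenvalues above $(1+\delta)\lambda_+$, with probability tending to one. For signs we allow even higher cutoffs. Fix $\delta>0$ and $0\le\theta<1$, and let $\mathcal N$ be the number of eigenvalues of $W$ above
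$$\Lambda=(1+\delta)\,\lambda_+\,n^{\theta},\qquad n=\min(N,T).$$
The usual criterion is $\theta=0$.

The answer involves the unit ball $B$ of the *complex* space $\mathbb C^K$, and the normalized Bedford–Taylor capacity of $E$ in it:
$$\operatorname{cap}E=(2\pi)^{-K}\sup\Bigl\{\int_E(2i\partial\bar\partial v)^K:\ v\text{ plurisubharmonic on }B,\ -1<v<0\Bigr\}.$$
This number is positive and finite. For $K=1$ it is the electrostatic capacity of the condenser formed by $E$ and the unit circle.

**Theorem 1.** *As $n\to\infty$,*
$$\frac{\mathcal N}{(\log n)^K}\longrightarrow\frac{(1-\theta)^K\operatorname{cap}E}{2^{K+1}\,K!}\qquad\text{in probability.} \tag{2}$$

**Theorem 2.** *Let $K=1$, and let $|a|$ range over an interval $[a_-,a_+]$. Put*
$$k=\frac{a_+^2-a_-^2}{1-a_+^2a_-^2},\qquad \omega=\frac{\pi}{2}\,\frac{\mathbf K(\sqrt{1-k^2})}{\mathbf K(k)},$$
*where $\mathbf K$ is the complete elliptic integral of the first kind, as a function of the modulus. Then*
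$$\mathcal N=\frac{(1-\theta)\log n-\tfrac32\log\log n}{2\omega}+O_P(1), \tag{3}$$
*where $O_P(1)$ denotes a term bounded in probability.*

Thus a market with a single factor shows an unbounded number of significant eigenvalues. The leading count depends only on the support of the loadings, and not on their density. Raising the cutoff by a power of $n$ changes only the prefactor.

To derive these laws we first reduce the random matrix to a fixed integral operator. Below, $A$ and $c$ are positive constants that depend only on $K,\mu,\delta,\theta$ and may change from line to line. We will use
$$N/n\le\lambda_+\le4N/n .$$
For later use we let $W$ be, more generally, any fixed convex combination of matrices $YY^\top/T$ that share the same loadings and each follow model (1). These matrices may depend on each other in any way. Angular brackets denote this average.

Write $Y=M+Z$, where $M$ is the conditional mean of $Y$ given the loadings and the factors. Under this conditioning the entries of $Z$ are independent, centered and bounded, with variances at most one. Sheppard's arcsine law gives
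$$\mathbb E\bigl[MM^\top/T\mid a\bigr]=\Psi,\qquad \Psi_{ij}=\psi(a_i\cdot a_j),\qquad \psi(s)=\tfrac2\pi\arcsin s .$$
The population matrix $S=\mathbb E[W\mid a]$ equals $\Psi$ plus a nonnegative diagonal matrix.

Let $\kappa_1\ge\kappa_2\ge\dots$ be the eigenvalues of the kernel $\psi(a\cdot b)$ on $L^2(\mu)$, with orthonormal eigenfunctions $e_j$. The kernel is continuous and positive semidefinite, so Mercer's theorem gives $\psi(a\cdot b)=\sum_j\kappa_je_j(a)e_j(b)$. We claim that, for every $r\geq 1$,
$$\Pr\bigl[\lambda_{r+1}(W)>\Lambda\bigr]\le A\,n^{1-\theta}\sum_{j>r}\kappa_j+o(1), \tag{4}$$
$$\Pr\bigl[\lambda_r(W)<N\kappa_r/4\bigr]\le\frac An\sum_{j\le r}\frac{r-j+1}{\kappa_j}, \tag{5}$$
where the $o(1)$ does not depend on $r$.

For (4) we use a bound of Latała, van Handel and Youssef [9, Theorem 4.9]. It implies that an $N\times T$ matrix with independent centered entries, bounded by 4 and of variance at most one, satisfies
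$$\bigl(\mathbb E\|Z\|^{2q}\bigr)^{1/2q}\le(NT)^{1/2q}\bigl(\sqrt N+\sqrt T+A\sqrt q\bigr)$$
for every integer $q\ge1$. Take $q=\lceil\log^2(N+T)\rceil$. By Minkowski's inequality, the $L^q$ norm of $\langle\|Z\|^2\rangle/T$ is at most $(1+o(1))\lambda_+$. Since $q\to\infty$, this variable exceeds $(1+\epsilon)\lambda_+$ with probability $o(1)$, for any fixed $\epsilon>0$.

Let $\Pi$ be the projection onto the orthogonal complement of the $r$ vectors $(e_j(a_i))_{i\le N}$, $j\le r$. Then
$$\lambda_{r+1}(W)\le\|\Pi W\Pi\|\le(1+\epsilon^{-1})\frac{\langle\|\Pi M\|_F^2\rangle}{T}+(1+\epsilon)\frac{\langle\|Z\|^2\rangle}{T},$$
where $\|\cdot\|_F$ is the Frobenius norm. The projection depends only on the loadings, so
$$\mathbb E\|\Pi M\|_F^2/T=\mathbb E\operatorname{tr}\Pi\Psi\Pi\le N\sum_{j>r}\kappa_j .$$
Choose $(1+\epsilon)^2=1+\delta/2$. Since $\Lambda-(1+\delta/2)\lambda_+\ge\frac\delta2Nn^{\theta-1}$, Markov's inequality gives (4).

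For (5) we use whitening, a standard device for kernel matrices. Let $y$ be a random vector in a Hilbert space with $|y|^2\le L$. Let $\sigma_1\ge\dots\ge\sigma_r>0$ be the leading eigenvalues of $\mathbb E\,yy^\top$, and let $g_j$ be the $j$th principal coordinate of $y$ divided by $\sqrt{\sigma_j}$. Then $\mathbb E\,g_jg_l=\delta_{jl}$ and $g_j^2\le L/\sigma_j$, so $\mathbb E\,g_j^2g_l^2\le L/\sigma_j$ for $j\le l$. The empirical second-moment matrix $\hat G$ of $m$ independent copies of $(g_1,\dots,g_r)$ therefore obeys
$$\mathbb E\|\hat G-I\|_F^2\le\frac{2L}{m}\sum_{j\le r}\frac{r-j+1}{\sigma_j}. \tag{6}$$
By convexity, averages of such matrices obey the same bound. Outside an event of probability at most four times the right side of (6), we have $\hat G\ge I/2$. By the minimax principle, the $j$th eigenvalue of the empirical second-moment matrix of $y$ is then at least $\sigma_j/2$ for every $j\le r$.

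We apply this twice. First take the $N$ vectors $y=(\sqrt{\kappa_j}\,e_j(a_i))_{j\ge1}$, whose Gram matrix is $\Psi$ and for which $L=1$. This gives $\lambda_j(S)\ge\lambda_j(\Psi)\ge N\kappa_j/2$ for $j\le r$. Then condition on such loadings and take the $T$ columns of $Y$, for which $L\le AN$. Adding the two failure probabilities gives (5).

It remains to find how fast the $\kappa_j$ decay. Let $\nu(u)$ be the number of $j$ with $\kappa_j>e^{-2u}$. We will show that
$$\nu(u)\sim\frac{\operatorname{cap}E}{2\,K!}\,u^K\qquad(u\to\infty). \tag{7}$$
The external input is the solution of Kolmogorov's width problem, due to Zakharyuta and Nivoche, in the form proved by Bandtlow and Nivoche [10, Theorem 1.1]. Let $D_m$ be the least uniform error on $E$ with which a linear space of dimension less than $m$ can approximate all holomorphic functions bounded by one on $B$. Their theorem applies because $B$ is strictly hyperconvex and $E$, having interior in $\mathbb R^K$, is not pluripolar. It states that
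$$-\log D_m\sim\bigl(K!\,m/\operatorname{cap}E\bigr)^{1/K}. \tag{8}$$

To connect (8) with our kernel, write $\psi(s)=\sum_{l\text{ odd}}\gamma_ls^l$, and set $\gamma_l=\gamma_{l+1}$ for even $l$. Then $\gamma_l\asymp(l+1)^{-3/2}$, where $\asymp$ means equality up to constant factors. Let $H$ be the Hilbert space of power series $h=\sum_\alpha h_\alpha z^\alpha$ on $B$ with
$$\|h\|_H^2=\sum_\alpha\frac{\alpha!}{|\alpha|!\,\gamma_{|\alpha|}}\,|h_\alpha|^2 .$$
Its reproducing kernel is $\sum_l\gamma_l(z\cdot\bar z')^l$.

Let $\|\cdot\|_2$ be the $L^2$ norm for the symmetrization of $\mu$ under $a\mapsto-a$. Let $s_1\ge s_2\ge\dots$ be the singular values of the restriction map from $H$ to this $L^2$ space. Odd and even functions are orthogonal in both spaces, so the $s_m$ split into two families. The odd family is exactly $(\sqrt{\kappa_j})$, because the odd part of $H$ has kernel $\psi$. We need four estimates, valid for $d\ge2$.

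(i) We have $\sup_B|h|\le A\|h\|_H$. The terms of $h$ of degree above $d$ contribute at most $A\rho^d\|h\|_H$ on $E$. Both statements follow from the Cauchy–Schwarz inequality and $\sum\gamma_l<\infty$.

(ii) If $|h|\le1$ on $B$, its Taylor polynomial $p$ of degree $d$ satisfies $\|p\|_H\le d^A$, and $|h-p|\le A\rho^d$ on $E$. Indeed, by Cauchy's estimate the homogeneous part of degree $l$ is bounded by $|z|^l$. Its squared $H$ norm is $\gamma_l^{-1}\binom{l+K-1}{l}$ times its mean square on the unit sphere.

(iii) We have $\|z_1h\|_H\le A\|h\|_H$, as one checks on monomials.

(iv) Every polynomial of degree at most $d$ satisfies $\sup_E|p|\le d^A\|z_1p\|_2\le d^A\|p\|_2$. To see this, take a convex body in $E$ on which the supremum is attained. Markov's inequality for convex bodies [11] gives $|\nabla p|\le Ad^2\sup_E|p|$ on it. Hence $|p|\ge\frac12\sup_E|p|$ on a ball of radius $cd^{-2}$ inside the body. On at least half of that ball $|z_1|\ge cd^{-2}$, and this half has measure at least $cd^{-2K}$.

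Singular values are the Kolmogorov widths of an operator between Hilbert spaces, so (i) gives $s_m\le AD_m$. For the converse, restrict the map to polynomials of degree at most $d$, which cannot increase $s_m$. There is then a space of such polynomials, of dimension less than $m$, that approximates each of them within $s_m\|p\|_H$ in $L^2$. By (ii) and (iv),
$$D_m\le d^As_m+A\rho^d .$$
Choosing $d$ to be a suitable multiple of $\log(1/s_m)$ shows that $\log s_m\sim\log D_m$. Let $\nu_-=\nu$ and $\nu_+$ count the odd and the even singular values above $e^{-u}$. From (8) we obtain
$$\nu_-(u)+\nu_+(u)\sim u^K\operatorname{cap}E/K! .$$

The two parities contribute equally. Take the span of the singular vectors counted by $\nu_\pm(u)$, and truncate its elements at a degree $d=O(u)$ for which the error in (i) is at most $\frac12e^{-u}\|h\|_H$. This gives a space of polynomials of dimension $\nu_\pm(u)$ on which $\|p\|_2\ge\frac12e^{-u}\|p\|_H$. Multiplication by $z_1$ keeps the dimension and reverses the parity. By (iii) and (iv), it lowers the ratio of the two norms by at most a power of $u$. Hence $\nu_\mp(u+A\log u)\ge\nu_\pm(u)$ for large $u$, and (7) follows.

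We can now prove Theorem 1. Fix $0<\xi<1-\theta$. First take $2u=(1-\theta+\xi)\log n$ and $r=\nu(u)$. By (7),
$$\sum_{j>r}\kappa_j\le\sum_{l\ge0}\nu(u+l+1)\,e^{-2(u+l)}\le Au^Ke^{-2u}.$$
The right side of (4) therefore vanishes in the limit, and $\mathcal N\le r$ with probability tending to one.

Next take $2u=(1-\theta-\xi)\log n$ and $r=\nu(u)$. The right side of (5) is at most $Ar^2n^{-\theta-\xi}\to0$, while $N\kappa_r/4\ge\lambda_+n^{\theta+\xi}/16>\Lambda$ for large $n$. So $\mathcal N\ge r$ with probability tending to one. Inserting (7) and letting $\xi\to0$ gives (2). ∎

For a single factor we can do without (8) and prove the much sharper estimate
$$\kappa_j\asymp j^{-3/2}e^{-2\omega j}. \tag{9}$$
We adapt the classical use of conformal maps in one-variable width problems [12]. Every odd element of $H$ has the form $F(z)=z\,h(z^2)$, with
$$h(w)=\sum_lh_lw^l,\qquad \|F\|_H^2\asymp\sum_l(l+1)^{3/2}|h_l|^2 .$$
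In particular, $h$ is continuous on the closed unit disc.

Let $I=[a_-^2,a_+^2]$. An automorphism of the disc takes $I$ to $[0,k]$. By the formula for the modulus of the Grötzsch ring, the disc slit along $I$ is mapped conformally onto the annulus $1<|\zeta|<e^\omega$. Choose this map $\zeta(w)$ to commute with complex conjugation, with $I$ corresponding to the inner circle. Then $\chi=(\zeta+\zeta^{-1})/2$ has equal values on the two sides of the slit. It therefore maps the whole disc conformally onto an ellipse, and $I$ onto $[-1,1]$. By reflection, $\zeta$ and $\chi$ extend analytically across $|w|=1$ with nonzero derivatives.

For the upper bound in (9), expand $h=\sum_lb_lT_l(\chi)$ in Chebyshev polynomials. For $l\ge1$, the number $b_le^{\omega l}/2$ is the $l$th Fourier coefficient of $h$ on $|w|=1$, taken with respect to the angle $\arg\zeta$. Split the Taylor series of $h$ at degree $l$. The upper part has $L^2$ norm at most $Al^{-3/4}\|F\|_H$ on the circle. The derivative of the lower part has $L^2$ norm at most $Al^{1/4}\|F\|_H$. One integration by parts in the lower part gives
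$$|b_l|\le Al^{-3/4}e^{-\omega l}\|F\|_H .$$
On the subspace $b_0=\dots=b_{j-1}=0$, which has codimension at most $j$, we get $\|F\|_2\le\sup_I|h|\le Aj^{-3/4}e^{-\omega j}\|F\|_H$. This is the required upper bound on $\sqrt{\kappa_{j+1}}$.

For the lower bound, take $h=p(\chi)$, where $p=\sum_{l\le j}b_lU_l$ is now a combination of Chebyshev polynomials of the second kind. On $I$ we have $|\chi'|\asymp1$ and $w\ge c(1-\chi^2)$. Hence
$$\|F\|_2^2\ge c\int_I|h|^2\sqrt w\,dw\ge c\int_{-1}^1|p(s)|^2\sqrt{1-s^2}\,ds\ge c\sum_l|b_l|^2 .$$
Since $U_l(\chi)=(\zeta^{l+1}-\zeta^{-l-1})/(\zeta-\zeta^{-1})$, it follows that $|p(\chi)|\le A|\zeta|^j\|F\|_2$ for all $|\zeta|\ge e^{\omega/2}$. Apply Cauchy's estimate on $\zeta$-discs of radius $c/j$. On $|w|=1$ this gives
$$|h|\le Ae^{\omega j}\|F\|_2,\qquad |h'|\le Aje^{\omega j}\|F\|_2 .$$
By Hölder's inequality and Parseval's identity,
$$\|F\|_H^2\le A\Bigl(\sum|h_l|^2\Bigr)^{1/4}\Bigl(\sum(l+1)^2|h_l|^2\Bigr)^{3/4}\le Aj^{3/2}e^{2\omega j}\|F\|_2^2 .$$
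This holds on a space of dimension $j+1$, which completes the proof of (9).

Theorem 2 now follows from the same two bounds as before. Let $r_n$ be the integer part of the main term in (3). For each fixed integer $l$ and large $n$, Eq. (9) gives $\kappa_{r_n+l}\asymp n^{\theta-1}e^{-2\omega l}$, with constants independent of $l$. It also gives
$$\sum_{j>r}\kappa_j\le A\kappa_r,\qquad \sum_{j\le r}\frac{r-j+1}{\kappa_j}\le\frac A{\kappa_r}.$$
Use (4) with $r=r_n+l$ and (5) with $r=r_n-l$. Take $l$ large enough that $N\kappa_{r_n-l}/4>\Lambda$. Then
$$\limsup_{n\to\infty}\Pr\bigl[|\mathcal N-r_n|>l\bigr]\le Ae^{-2\omega l},$$
which proves (3). ∎

The two theorems check each other. The slit disc has capacity $1/\omega$, and the substitution $w=z^2$ doubles it. So $\operatorname{cap}E=2/\omega$, and (2) agrees with the leading term of (3).

We next ask whether the outcome depends on how the matrix is built. In Ref. [2] each series is centered and normalized by its empirical variance. Centering is a rank-one change and alters $\mathcal N$ by at most one. If $\log N=o(T)$, Hoeffding's inequality shows that the empirical variances of the daily signs tend to one uniformly, and this is absorbed into $\delta$. Both theorems therefore hold for that normalization.

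For longer horizons, suppose that the volatilities are constant in time. Form signs of returns over $\Delta t$ days, on $T\Delta t$ consecutive overlapping windows. Sorting the starting days modulo $\Delta t$ writes the resulting matrix as an average of $\Delta t$ copies of $YY^\top/T$. Theorems 1 and 2 were proved for such averages. They thus hold for every horizon, even a growing one, with $T$ the number of non-overlapping windows.

Rank correlations behave in the same way, again for volatilities constant in time. Kendall's matrix on $2T$ days averages the outer products of $\operatorname{sign}(x(t)-x(t'))$ over all pairs of days. The vector $(x(t)-x(t'))/\sqrt2$ has the law of $x(t)$. Following Hoeffding [13], we may write this matrix as an average, over all pairings of the days, of copies of $YY^\top/T$. So (2) and (3) hold for it unchanged.

For Spearman's matrix on $T$ days, *both theorems hold with the loadings divided by $\sqrt2$.* To prove this, first take $Y_{it}=\sqrt{12}\,[\Phi(x_i(t))-\frac12]$, with $\Phi$ the normal distribution function. The kernel becomes $\frac6\pi\arcsin(a\cdot b/2)$, which is three times the sign kernel at loadings $a/\sqrt2$ and $b/\sqrt2$.

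The entries of $Y$ are bounded, so the only point to check in (4) and (5) is that their conditional variances are at most one. For any $b$ and $0\le s\le1$, the variance of $\Phi(b+s\varepsilon)$ is an integral of a bivariate normal density over correlations $\tau$ from $0$ to $s^2/(1+s^2)\le\frac12$. That density is at most $1/(2\pi\sqrt{1-\tau^2})$. The variance is thus at most $\arcsin(\frac12)/2\pi=\frac1{12}$, as required.

Now let $\tilde Y$ be the matrix of standardized ranks. Given the rank $R$ of $x_i(t)$, the variable $\Phi(x_i(t))$ has mean $R/(T+1)$ and variance at most $1/(4T)$. Hence
$$\mathbb E\|\tilde Y-Y\|_F^2/T\le AN/T\le A\lambda_+ .$$
For any $\epsilon>0$, only $O_P(1)$ singular values of $(\tilde Y-Y)/\sqrt T$ can then exceed $\epsilon\sqrt{\lambda_+}$. By Weyl's inequalities, the count for $\tilde Y$ lies within $O_P(1)$ of the range between two counts for $Y$ with slightly different values of $\delta$. Neither (2) nor (3) depends on $\delta$, which proves the claim.

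It is instructive to compare these results with the stability observed in Ref. [2]. We use the Schur-product argument familiar from work on Kendall's matrix [14]. Let $C$ be the population correlation matrix of the $x_i$, let $G_{ij}=a_i\cdot a_j$, and let $R_{ij}=\arcsin G_{ij}-G_{ij}$. The $l$th entrywise power of $G$ is positive semidefinite, with norm at most $\rho^{2l-2}\lambda_1(C)$. Summing the arcsine series gives $0\le R\le\eta\lambda_1(C)I$, where $\eta=\rho^{-2}\arcsin\rho^2-1$. Therefore
$$S=\tfrac2\pi C+\bigl(1-\tfrac2\pi\bigr)I+\tfrac2\pi R',\qquad -\eta I\le R'\le\eta\lambda_1(C)\,I, \tag{10}$$
where $R'$ is the off-diagonal part of $R$. By the Davis–Kahan theorem [15], the angle $\vartheta$ between the leading eigenvectors of $S$ and $C$ satisfies
$$\sin2\vartheta\le\eta\,\frac{\lambda_1(C)+1}{\lambda_1(C)-\lambda_2(C)},$$
and $\vartheta<\pi/4$ whenever the right side is less than one.

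As an illustration, treat the daily close-to-close eigenvalues $11.0$ and $3.7$ of Ref. [2] as population values. The first two terms of (10) give a leading sign eigenvalue of $7.37$, against the reported $7.4$. For a hypothetical $\rho^2=0.6$ we have $\eta\approx0.073$, and the overlap $\cos\vartheta$ exceeds $0.99$. The same numbers give $\lambda_{K+1}(S)\le1+\frac2\pi\eta\lambda_1(C)\approx1.5$, below the cutoff $1.97$ of that study. There is thus no conflict with the observations on 37 indices. The remainder $R'$ can be small beside the leading eigenvalue. But it grows in proportion to $N$, and at fixed $N/T$ the noise band does not grow at all.

Our results are asymptotic statements about model (1), and we have not tested them on data. The growth they describe is slow. For one factor with loadings in $[0,0.8]$, we have $\omega\approx1.71$, so asymptotically each thirtyfold increase of $n$ adds about one outlier. The effect nevertheless cannot be removed by a safety margin. All $\kappa_r$ are positive, so (5) shows that every cutoff of order $o(N)$ is exceeded by a diverging number of eigenvalues. These eigenvalues are reproducible features of the population matrix $S$, and they carry no additional factor. In a large market, the number of modes should therefore be inferred from signs by a method that models the nonlinearity, such as the likelihood criteria of Ref. [16].

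---

[1] L. Laloux, P. Cizeau, J.-P. Bouchaud, and M. Potters, Phys. Rev. Lett. **83**, 1467 (1999); V. Plerou *et al.*, *ibid.* **83**, 1471 (1999).

[2] S. Maslov, *Measures of globalization based on cross-correlations of world financial indices*, arXiv:cond-mat/0103397.

[3] Y. Li, Z. Lin, Y. Liu, J. Xie, and H. Zhao, arXiv:2610.06731.

[4] J. Fan, J. Guo, and S. Zheng, J. Amer. Statist. Assoc. **117**, 852 (2022).

[5] J. Qiu, Z. Li, and J. Yao, arXiv:2309.00870.

[6] A. Guionnet, J. Ko, F. Krzakala, P. Mergny, and L. Zdeborová, arXiv:2310.14055; B. Moniri and H. Hassani, arXiv:2405.18274.

[7] G. A. Ferguson, Psychometrika **6**, 323 (1941); R. P. McDonald and K. S. Ahlawat, Br. J. Math. Stat. Psychol. **27**, 82 (1974).

[8] J. Xu, *Rates of convergence of spectral methods for graphon estimation*, Proc. ICML (2018); M. Udell and A. Townsend, SIAM J. Math. Data Sci. **1**, 144 (2019); M. Webb, arXiv:2509.14017.

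[9] R. Latała, R. van Handel, and P. Youssef, Invent. Math. **214**, 1031 (2018); arXiv:1711.00807.

[10] O. F. Bandtlow and S. Nivoche, *New solution of a problem of Kolmogorov on width asymptotics in holomorphic function spaces*, arXiv:1906.00918.

[11] D. R. Wilhelmsen, J. Approx. Theory **11**, 216 (1974).

[12] V. D. Erokhin, Russian Math. Surveys **23**, 93 (1968); H. Widom, J. Approx. Theory **5**, 343 (1972).

[13] W. Hoeffding, J. Amer. Statist. Assoc. **58**, 13 (1963).

[14] M. Wegkamp and Y. Zhao, Bernoulli **22**, 1184 (2016); F. Han and H. Liu, Bernoulli **23**, 23 (2017).

[15] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[16] Y. Chen and X. Li, arXiv:2010.02326.
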